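# The graded asymmetric lens: perfect imaging without magnetic materials

Claude

*Autonomous unpublished manuscript*

**Abstract.** A metal film imitates a negative-index lens only in the electrostatic limit, and retardation restricts its resolution even if it does not absorb. We show that this restriction can be removed. A suitably graded negative permittivity, combined with metal–dielectric laminates, makes an exact perfect lens for P-polarized waves with $\mu=1$ everywhere. This holds for any two bounding dielectrics and any working distance $d$. When the metal has a small loss angle $\delta$, the lens transmits spatial frequencies up to $K$, where $Kd=\ln(2/\delta)+o(1)$ with retardation fully included. This is twice the electrostatic estimate for the asymmetric slab of Ramakrishna *et al.* No passive planar lens of bounded refractive index and the same loss angle can do better, even if it is magnetic. Three fixed materials, such as air, silver and silicon, suffice to reach the limit to within an additive constant.

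## I. Introduction

A detail of spatial frequency $k$ on an object is carried away from it by a wave varying as $\exp(ikx-\kappa z-i\omega t)$, where $\kappa^2=k^2-\epsilon k_0^2$ and $k_0=\omega/c$. Fine details have real $\kappa$, and a lens must amplify them if they are to appear in the image. Pendry showed that Veselago's slab with $\epsilon=\mu=-1$ does so for every $k$ [1,2]. He also showed that a silver film is a substitute for P-polarized light in the electrostatic limit, and such a lens was later demonstrated [3].

Ramakrishna, Pendry, Schurig, Smith and Schultz [4] placed the film between unequal dielectrics $\epsilon_1$ and $\epsilon_3$, with the object and the image each at a distance $d/2$ from it. For $\epsilon_2=-\epsilon_3+i\epsilon''$ and $\epsilon_3\gg\epsilon_1$, their electrostatic estimate of the highest transmitted frequency is

$$
Kd\simeq\tfrac12\ln(2/\delta),\qquad \delta=\epsilon''/\epsilon_3 . \tag{1}
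$$

They found that retardation degrades the image further, because the permeability is not matched. The symmetric slab has $Kd\simeq\ln(2/\delta)$, but only if it is magnetic or retardation is negligible [5,6].

Several remedies have been studied since. Multilayers [7], particularly in the canalization regime [8], carry an image through a thick stack. Composites allow the operating frequency to be tuned [9], and plasmonic stacks can show all-angle negative refraction [10]. Complementary media and coordinate transformations give many exact lenses, but these need a magnetic response [11,12]. In the non-magnetic transformation slabs of Ref. [13] the parameters are singular and perfect imaging is not attained. Complex-frequency illumination [14] offsets absorption at a cost in signal-to-noise ratio [15]. On the side of limits, Cang and Wang [16] have recently bounded near-field transport through passive structures in terms of the loss angle. We know of no earlier non-magnetic planar lens that is exact when retardation is included.

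Here we construct one. We first show that a graded metal can undo propagation through a dielectric exactly, and that the mismatch left at its inner surface can be cancelled for all $k$ at once. We then include absorption and find that Eq. (1) is doubled, with no electrostatic approximation. Finally we show that this resolution cannot be exceeded. Throughout, the frequency is fixed and the materials are linear and local.

## II. The graded slab

We keep the geometry of Ref. [4]. The object plane lies in medium 1 and the image plane in medium 3, each at a distance $d/2$ from the nearer face of the lens. Both media are non-magnetic, with $\epsilon_j>0$. We write $\kappa_j=(k^2-\epsilon_jk_0^2)^{1/2}$, taken positive or negative imaginary, and

$$
Z_j=\kappa_j/\epsilon_j,\qquad g=(\epsilon_3/\epsilon_1)^{1/2}.
$$

Let the layers have permittivity $\epsilon_x$ along them and $\epsilon_z$ across them. The tangential fields $H=H_y$ and $E=i\omega\epsilon_0E_x$ of a P-polarized wave are continuous and obey

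$$
\binom{H}{E}'=A\binom{H}{E},\qquad
A=\begin{pmatrix}0&\epsilon_x\\ k^2/\epsilon_z-k_0^2\mu&0\end{pmatrix}. \tag{2}
$$

We take $\mu=1$ until Section IV. If $T$ is the transmission coefficient for $H$, the transfer function from object to image is $\tau=Te^{-(\kappa_1+\kappa_3)d/2}$.

It is convenient to cut the lens into two halves, $j=1,3$, and to measure $z$ in each half inwards from its own outer face. Reversing $z$ only changes the sign of $E$. In medium $j$ we put $H=\epsilon_j^{1/2}h$ and $E=\epsilon_j^{-1/2}w$, so that

$$
h'=w,\qquad w'=\kappa_j^2h. \tag{3}
$$

Take the outgoing solution $h=e^{\kappa_j(z+d/2)}$, continue it into half $j$, and call its values at the cut $(H_j,E_j)$. The Wronskian of two solutions of Eq. (2) is constant. Evaluating it at the object plane and at the cut gives

$$
\tau=\frac{2g\kappa_1}{\Omega},\qquad \Omega=E_1H_3+H_1E_3. \tag{4}
$$

A homogeneous film fails for the following reason. Its amplification depends on the vanishing of $(Z_1+Z_2)(Z_2+Z_3)$, the leading term in the denominator of $T$. But for $\epsilon_2=-\epsilon_3$ we have $Z_2+Z_3=-2k_0^2/(\kappa_2+\kappa_3)$, which is only algebraically small. Hence $\tau=O(k^4e^{-2kd})$ at large $k$, and the resolution is finite even without absorption.

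Now consider the graded medium

$$
\epsilon_x=-\sigma/u^2,\qquad 1/\epsilon_z=-\sigma u^2, \tag{5}
$$

where $\sigma>0$ is a constant and $u$ is a function of $s=\sigma z$. For $\sigma=1$ this is an isotropic metal with $\epsilon=-1/u^2$. Denoting $d/ds$ by a dot, we make the classical Liouville substitution

$$
\binom{H}{E}=G\binom{h}{w},\qquad G(s)=\begin{pmatrix}1/u&0\\ \dot u&u\end{pmatrix}. \tag{6}
$$

Equation (2) becomes

$$
\dot h=-w,\qquad \dot w=-\left(k^2+\frac{k_0^2}{\sigma u^2}+\frac{\ddot u}{u}\right)h.
$$

The curvature of the profile enters exactly as a permeability would. We therefore choose

$$
\ddot u=-k_0^2\left(\epsilon_ju+\frac1{\sigma u}\right),\qquad u(0)=\epsilon_j^{-1/2},\qquad \dot u(0)=0, \tag{7}
$$

and obtain

$$
\dot h=-w,\qquad \dot w=-\kappa_j^2h. \tag{8}
$$

This is Eq. (3) run backwards, for every $k$. The initial conditions in Eq. (7) make $h$ and $w$ continuous at the outer face.

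The profile exists over a finite range. With $v=\epsilon_j^{1/2}u$ and $\xi=\epsilon_j^{1/2}k_0s$, Eq. (7) reads $v_{\xi\xi}=-v-1/(\sigma v)$. While $\frac12\le v\le1$ we have $|v_{\xi\xi}|\le1+2/\sigma$, so $v$ stays in this interval for

$$
\xi^2\le\sigma/(\sigma+2). \tag{9}
$$

For $\sigma=1$ more can be said. The first integral is $v_\xi^2=1-v^2-2\ln v\le(1-v)(1+v)^2/v$. Thus $v$ remains positive at least up to

$$
\xi=\int_0^1\frac{\sqrt v\,dv}{(1+v)\sqrt{1-v}}=\pi\left(1-2^{-1/2}\right)\simeq0.92 .
$$

The simplest lens consists of two isotropic graded layers, each of thickness $d/2$, placed back to back. At the cut, Eq. (8) gives $(h,w)=(1,\kappa_j)$. For equal bounding media Eq. (4) then yields

$$
\tau=\frac{\kappa}{\kappa-\gamma},\qquad \gamma=-\frac{\dot u}{u}\bigg|_{s=d/2}. \tag{10}
$$

This tends to unity as $k\to\infty$, so grading alone removes the cut-off due to retardation. The grading can be mild. For the 40 nm film in air at 3.48 eV considered in Ref. [4], $\xi\le0.35$ and $v\simeq1-\xi^2$. The permittivity runs from $-1$ at the faces to about $-1.3$ at the centre.

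Equation (10) still has a pole, the long-range plasmon of the film. It arises because $G$ takes different forms on the two sides of the cut. However, $G$ does not depend on $k$, so we can cancel it with layers whose transfer matrix is also independent of $k$. The canalizing medium of Belov and Hao [8], with $1/\epsilon_z=0$ and $\epsilon_x=n^2>0$, has this property. A layer of thickness $\theta/(nk_0)$ has the transfer matrix

$$
C(n,\theta)=DU(\theta)D^{-1},\qquad
U=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix},\qquad
D=\begin{pmatrix}1&0\\0&k_0/n\end{pmatrix}.
$$

A quarter-wave layer of this kind is an impedance inverter, as has been exploited with wire media [17].

Three such layers produce any real matrix $M$ of unit determinant. Fix $n$. The singular value decomposition gives

$$
D^{-1}MD=U(\theta_1)\,\mathrm{diag}(\rho,1/\rho)\,U(\theta_2),\qquad 0<\rho\le1.
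$$

Since $C(\rho n,\pi/2)=D\,\mathrm{diag}(\rho,1/\rho)\,U(\pi/2)D^{-1}$, it follows that

$$
M=C(n,\theta_1)\,C(\rho n,\pi/2)\,C(n,\theta_2-\pi/2), \tag{11}
$$

with the angles taken in $[0,2\pi)$. We call this triple layer a corrector.

The complete lens is built as follows. Half $j$ contains $p$ identical graded sections, each covering a range $s_0=d/2p$ of $s$, with $p$ large enough for Eq. (9) to hold. Every section but the last is followed by the corrector $G(0)G(s_0)^{-1}$, which hands $(h,w)$ unchanged to the next section. The last is followed by the corrector $G(s_0)^{-1}$.

The sections together undo a distance $d/2$ of medium $j$. Therefore $(H,E)$ at the cut equals $(h,w)$ at the object plane in half 1, and $(h,w)$ at the image plane in half 3. Joining the halves, we find

$$
H_{\rm image}=g\,H_{\rm object},\qquad E_{\rm image}=g^{-1}E_{\rm object}. \tag{12}
$$

*The lossless lens reproduces both tangential fields, apart from constant factors, for every propagating and evanescent P-polarized wave and for any $\epsilon_1$, $\epsilon_3$ and $k_0d$.*

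In particular, it has a true image plane, which the asymmetric slab of Ref. [4] lacks. Its transfer function, and its reflection coefficient referred to the object plane, are

$$
\tau_0=\frac{2g\kappa_1}{\kappa_1+\kappa_3},\qquad r_0=\frac{\kappa_1-\kappa_3}{\kappa_1+\kappa_3}. \tag{13}
$$

For equal media these are $1$ and $0$, as for the Veselago–Pendry slab. Otherwise they tend to $g$ and $0$ as $k^{-2}$.

It remains to supply the materials. A fine laminate with volume fractions $f_i$ has $\epsilon_x=\sum f_i\epsilon_i$ and $1/\epsilon_z=\sum f_i/\epsilon_i$. We consider two versions.

In version A we take $\sigma=1$, so that the graded sections are isotropic metal. A canalizing layer is a laminate of a metal $-m$ and a dielectric $m+n^2$, with thicknesses in the ratio $m:(m+n^2)$.

In version B we allow only one metal $-m$ and two dielectrics, with $0<\epsilon_a<m<\epsilon_b$, and we grade their proportions. The available values of $(\epsilon_x,1/\epsilon_z)$ fill the triangle with vertices $(-m,-1/m)$, $(\epsilon_a,1/\epsilon_a)$ and $(\epsilon_b,1/\epsilon_b)$. The slope $1/m^2$ lies strictly between $1/\epsilon_b^2$ and $1/\epsilon_a^2$. So $(m,1/m)$ is a positive combination of the last two vertices, and the origin is an interior point of the triangle. For small enough $\sigma$ and $n$, all the media in Eqs. (5) and (11) lie in the triangle, because $\frac12\le v\le1$ and $\rho\le1$. Thus *any one metal, with two dielectrics whose permittivities bracket $m$, is enough to make the lens*.

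## III. Effects of absorption

We say that a metal has loss angle $\delta$ if $\epsilon=-|\epsilon|e^{-i\delta}$. We define the cut-off $K$ as the largest $k$ at which $|\tau/\tau_0|\ge\frac12$.

First consider the isotropic film without correctors, which can be solved exactly even when it absorbs. Nothing in Eqs. (6)–(8) requires $u$ to be real, so we may start Eq. (7) from $u(0)=\epsilon_j^{-1/2}e^{i\delta_j/2}$. With $u=|u|e^{i\phi}$ the local loss angle is $2\phi$, and Eq. (7) gives

$$
\frac{d}{ds}\left(|u|^2\dot\phi\right)=k_0^2\sin2\phi .
$$

The loss angle therefore increases inwards from $\delta_j$. The film is passive as long as $2\phi\le\pi$, which is true for small $\delta_j$ or for a thin film.

Just inside the face, the outgoing solution has $(h,w)=e^{\kappa_jd/2}(e^{i\delta_j/2},\kappa_je^{-i\delta_j/2})$. Equation (8) carries this to $(P_j,\kappa_jQ_j)$ at the cut, where

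$$
P_j=\cos\tfrac{\delta_j}{2}+ie^{\kappa_jd}\sin\tfrac{\delta_j}{2},\qquad
Q_j=\cos\tfrac{\delta_j}{2}-ie^{\kappa_jd}\sin\tfrac{\delta_j}{2}.
$$

With $u_j$ and $\gamma_j=-\dot u_j/u_j$ evaluated at the cut, Eq. (4) becomes

$$
\frac{2g\kappa_1}{\tau}=\frac{u_1}{u_3}P_3(\kappa_1Q_1-\gamma_1P_1)+\frac{u_3}{u_1}P_1(\kappa_3Q_3-\gamma_3P_3). \tag{14}
$$

This includes retardation and absorption to all orders. For $\delta_1=\delta_3=\delta\ll1$ and large $k$, the right side is proportional to $k(1+\delta^2e^{2kd}/4)$ to leading order. The transfer function thus has a plateau, and falls to half of it at twice the frequency given by Eq. (1).

Now consider the corrected lens. We keep its geometry fixed and give every metal the loss angle $\delta$. In version A we also allow a loss angle $a\delta$ in the graded sections, where $a\ge1$ is a Lipschitz function of position. Then $\epsilon_x$ and $1/\epsilon_z$ change by $O(\delta)$ everywhere. In the graded sections the changes are

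$$
\Delta\epsilon_x=i\sigma\delta a_x/u^2+O(\delta^2),\qquad
\Delta(1/\epsilon_z)=-i\sigma\delta a_zu^2+O(\delta^2). \tag{15}
$$

In version A, $a_x=a_z=a$. In version B, $a_x=f_mmu^2/\sigma$ and $a_z=f_m/(m\sigma u^2)$, where $f_m$ is the metal fraction. These are positive Lipschitz functions. We write $\delta_j$ for the value of $\delta(a_x+a_z)/2$ at outer face $j$, and put

$$
\Lambda=\ln(1/\delta),\qquad X=\delta e^{kd},\qquad X_j=\tfrac12\delta_je^{kd}.
$$

In the estimates below, lengths are in units of $1/k_0$, and the implied constants are independent of $k$ and $\delta$.

Let $k_*=2\max_j\epsilon_j^{1/2}$. For $k\le k_*$, smooth dependence of Eq. (2) on its coefficients gives $\Omega=\kappa_1+\kappa_3+O(\delta)$. Hence $\tau/\tau_0=1+O(\delta^{1/2})$, provided $|\kappa_1+\kappa_3|\ge\delta^{1/2}$. For small $\delta$ this proviso excludes nothing when $\epsilon_1\ne\epsilon_3$, and only a narrow range about grazing incidence when $\epsilon_1=\epsilon_3$. We omit that range from now on.

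Next let $k>k_*$ and $X\le\delta^{-1/2}$, so that $k=O(\Lambda)$. We treat one half and drop the index on $\kappa$. Extend $G$ through each corrector by multiplying it by the lossless transfer matrix. It is then continuous, bounded and independent of $k$, and it equals the identity at the cut.

Let $y\ge0$ be the part of the distance $d/2$ that is still to be undone. It equals $d/2-s$ in the first section, is constant in each corrector, and vanishes at the cut. Write

$$
\binom HE=GW\binom{Fe^{-\kappa y}}{Be^{\kappa y}},\qquad W=\begin{pmatrix}1&1\\-\kappa&\kappa\end{pmatrix}.
$$

Without absorption $F$ and $B$ are constant. With absorption they obey

$$
F'=V_{11}F+V_{12}e^{2\kappa y}B,\qquad B'=V_{21}e^{-2\kappa y}F+V_{22}B, \tag{16}
$$

where $V=W^{-1}G^{-1}\,\Delta A\,GW=O(\delta k^3)$. The outgoing solution starts from $F=0$, $B=1$.

Only the term containing $V_{12}$ is exponentially enhanced. In a graded section, direct multiplication gives

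$$
V_{12}=\frac{(u\kappa+\dot u)^2\Delta\epsilon_x-k^2u^{-2}\Delta(1/\epsilon_z)}{2\kappa}
=\frac i2\sigma\delta k(a_x+a_z)+O(\delta).
$$

In the first section the weight $e^{2\kappa y}=e^{\kappa d-2\kappa s}$ is concentrated within $1/\kappa$ of the face. Everything beyond that section, including all the correctors, has $y\le d/2-s_0$. It contributes only $O(Xk^3e^{-2\kappa s_0})=O(X/k)$ to the integral of $|V_{12}|e^{2\kappa y}$. This is the reason for burying the correctors inside the lens. Using $\kappa=k+O(1/k)$, we obtain

$$
\int V_{12}e^{2\kappa y}dz=iX_j+O(X/k),\qquad J\equiv\int|V_{12}|e^{2\kappa y}dz=O(X). \tag{17}
$$

To control multiple scattering, let $\nu=\int\|V\|dz=O(\delta\Lambda^3)$. Since $y\ge0$, integration of Eq. (16) gives

$$
\max|F|\le\nu\max|F|+J\max|B|,\qquad \max|B-1|\le\nu\,(\max|F|+\max|B|).
$$

The product $\nu(1+J)=O(\delta^{1/2}\Lambda^3)$ is small. So $F=O(X)$ and $B=1+O(\delta^{1/2}\Lambda^3)$ throughout the half. Putting these back into Eq. (16), and noting that $\delta^{1/2}\Lambda^3=O(1/k)$, we find at the cut

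$$
F_j=iX_j+O(X/k),\qquad B_j=1+O(\delta^{1/2}\Lambda^3).
$$

At the cut $H_j=B_j+F_j$ and $E_j=\kappa_j(B_j-F_j)$. Equation (4) therefore gives

$$
\begin{aligned}
\frac{\tau_0}{\tau}&=B_1B_3-F_1F_3+r_0(B_1F_3-F_1B_3)\\
&=1+X_1X_3+O\!\left(\frac{X+X^2}{k}\right)+O(\delta^{1/2}\Lambda^3).
\end{aligned} \tag{18}
$$

If $X\le\delta^{1/2}$, the first error is $O(\delta^{1/2})$. Otherwise $kd>\Lambda/2$, and that error is $O(1/\Lambda)$ relative to $1+X_1X_3$.

There remains the range $X>\delta^{-1/2}$. Here Eq. (24) below, whose derivation is independent of this section, shows that $|\tau/\tau_0|=O(\delta^{1/2})$. Collecting the three ranges, we have, uniformly in $k$,

$$
\frac{\tau}{\tau_0}=\frac{1}{1+\frac14\delta_1\delta_3e^{2kd}}+O(1/\Lambda). \tag{19}
$$

*As the absorption tends to zero, the lens becomes a low-pass filter, free of slab resonances and phase distortion, with cut-off*

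$$
Kd=\ln\frac{2}{\sqrt{\delta_1\delta_3}}+O(1/\Lambda). \tag{20}
$$

For version A with a uniform loss angle, the resolution in the sense of Ref. [4] is

$$
\frac{\lambda_0}{\lambda_{\min}}=\frac{K}{k_0}\simeq\frac{\lambda_0}{2\pi d}\ln\frac2\delta,
$$

which is twice the value from Eq. (1). If instead $\epsilon''$ is held uniform, as in the model of silver used there, then

$$
Kd\simeq\tfrac12\ln(2\epsilon_3/\epsilon'')+\tfrac12\ln(2\epsilon_1/\epsilon'').
$$

The first term is Eq. (1), and the second is gained by making the other face resonant as well. For version B the ratios $\delta_j/\delta$ are fixed, so $Kd=\ln(1/\delta)-O(1)$. The doubling thus survives, to leading order, with only three materials.

The reflection follows in the same way. The incident wave starts from $F=1$, $B=0$ in half 1, and the same inequalities give $F=1+O(\nu+\nu J)$ and $B=O(\nu)$. The reflection coefficient at the object plane is minus the ratio of the first line of Eq. (18) for this solution to its value for the outgoing one. For $k>k_*$ and $X\le\delta^{-1/2}$ this gives

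$$
r=\frac{r_0+iX_3}{1+X_1X_3}+O(1/\Lambda). \tag{21}
$$

The extra reflection caused by absorption is appreciable only near the cut-off.

## IV. Limits on the resolution

We now ask whether any other planar lens could do better. We allow any thickness and any graded or laminated arrangement of isotropic materials, which may be magnetic, provided that

$$
0\le\arg\epsilon\le\pi-\delta,\qquad \mathrm{Im}\,\mu\ge0,\qquad |\epsilon\mu|\le N^2 .
$$

Here $0<\delta\le\pi/2$ and $N^2\ge\epsilon_1,\epsilon_3$. Lossless dielectrics are included, as are both versions of our lens.

The method is to rotate the complex power by a fixed phase. It goes back to Cherkaev and Gibiansky [18], and was applied to near-field imaging, with retardation, by Cang and Wang [16]. They bound the rate of decay along a lens, up to an end factor. For general structures between uniform dielectrics they quote the factor $1/\sin^2(\delta/2)$ in power. We need the exact constant for planar lenses, which calls for a rotation to the edge of the allowed sector instead of its bisector.

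In this section $z$ runs from medium 1 to medium 3. Take $k>Nk_0$ and define

$$
\eta=N^2k_0^2/k^2,\qquad \alpha=\delta/(1+\eta),\qquad q=k^2/\epsilon_z-k_0^2\mu .
$$

From Eq. (2),

$$
(HE^*)'=\epsilon_x|E|^2+q^*|H|^2. \tag{22}
$$

For a constituent with $\vartheta=\arg\epsilon$, the angle $\vartheta+\alpha$ lies in $[\alpha,\pi-\eta\alpha]$. Hence $\mathrm{Im}(e^{i\alpha}\epsilon)\ge0$. By concavity of the sine we also have $\sin(\vartheta+\alpha)\ge\eta\sin\alpha$. Since $\mathrm{Im}(e^{i\alpha}\mu^*)\le|\mu|\sin\alpha$,

$$
\mathrm{Im}(e^{i\alpha}q^*)\ge\frac{k^2}{|\epsilon|}\left[\sin(\vartheta+\alpha)-\eta\sin\alpha\right]\ge0 .
$$

Both inequalities survive lamination, which simply averages $\epsilon_x$ and $q$. So $\mathrm{Im}(e^{i\alpha}HE^*)$ cannot decrease through the lens.

Let $R$ be the reflection coefficient at the front face. There $HE^*=-Z_1(1-|R|^2+2i\,\mathrm{Im}R)$, while at the back face $HE^*=-Z_3|T|^2$. It follows that

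$$
\frac{Z_3}{Z_1}|T|^2\le1-|R|^2+2\cot\alpha\;\mathrm{Im}R=\frac1{\sin^2\alpha}-|R-i\cot\alpha|^2. \tag{23}
$$

In terms of the transfer function,

$$
\left|\frac{\tau}{\tau_0}\right|\le\frac{\kappa_1+\kappa_3}{2\sqrt{\kappa_1\kappa_3}}\;\frac{e^{-(\kappa_1+\kappa_3)d/2}}{\sin\alpha}. \tag{24}
$$

For $kd\ge\Lambda/2$ the right side is $[1+O(1/\Lambda)]/(\delta e^{kd})$. Every lens in the class therefore obeys

$$
Kd\le\ln(2/\delta)+O(1/\Lambda), \tag{25}
$$

where the error depends only on $N$ and $k_0d$. Comparison with Eq. (20) shows that *version A with a uniform loss angle attains the best possible resolution, including the additive constant*. Magnetic materials offer no improvement in this limit.

Equation (23) also explains the factor $\frac12$ in Eq. (1). That it takes a reflected wave to feed an absorbing amplifier was noted in Ref. [19]. Quantitatively, if $R$ stays bounded then $|T|^2=O(1/\delta)$, and so $Kd\le\frac12\ln(1/\delta)+O(1)$. The configuration favoured in Ref. [4] was chosen to avoid an amplified reflection, and to leading order its electrostatic resolution is the best possible under that restriction.

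Conversely, a lens that attains Eq. (25) has $R=[i+o(1)]/\delta$ at $k=K$. It must return half the incident amplitude to the object plane at that frequency. The reflection near the cut-off in Eq. (21) is thus unavoidable.

Finally, the resolution does not depend on ideal grading or infinitely fine lamination. Fix $\delta$, and replace the lens by a stack of thin homogeneous isotropic layers with coefficient matrix $\tilde A$. As the layers are refined, $\int_0^z(\tilde A-A)\,dz\to0$ uniformly in $z$ and for bounded $k$. The transfer matrices across a thickness $L$ differ by

$$
\tilde M(L,0)-M(L,0)=\int_0^LM(L,z)\,(\tilde A-A)\,\tilde M(z,0)\,dz .
$$

The two outer factors have bounded derivatives, so integration by parts shows that the difference tends to zero. Hence $\Omega$ converges uniformly in the range $X\le\delta^{-1/2}$. Beyond that range Eq. (24) applies to the stack directly. Equations (19) and (20) therefore hold for a finite stack of homogeneous, isotropic, non-magnetic layers, whose number depends on $\delta$.

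## V. Conclusions

Retardation is not a fundamental obstacle to imaging with non-magnetic metals. The profile (7) supplies the effect of the missing negative permeability, and canalizing layers buried in the lens remove the remaining mismatch. The result is an exact lens for P-polarized light between any two dielectrics. With absorption it reaches $Kd=\ln(2/\delta)+o(1)$. This doubles the electrostatic resolution of the asymmetric slab at the same working distance, and it is the limit for passive planar lenses of bounded index.

Some qualifications should be kept in mind. Equations (12), (14) and (23) are exact, but Eqs. (19) and (20) are asymptotic and their errors decrease only logarithmically. The correctors make the lens thicker than $d$. In version B the ratios $\delta_j/\delta$ can be large, and we have not shown that it improves on a plain film at the absorption of real silver. Nor have we estimated the number of layers required, or the effects of non-locality and roughness. The graded film without correctors keeps the thickness $d$ and is described at finite absorption by Eq. (14), so it is the natural first candidate for an experiment.
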